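# The Superexponential Delocalization Time of the Resonant Quantum Kicked Rotator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the delocalization time $T$ of the quantum kicked rotator with period $2\pi/q$ satisfies $\log T\asymp q\log q$ at every kick strength. The same law holds for the inverse of the maximal velocity and for the inverse of the measure of the spectrum. The kick splits the degenerate free levels in a momentum window, which then acts as a barrier. We also bound the spreading time of every momentum eigenstate at all high-order primitive resonances. This gives an explicit irrational period with purely continuous spectrum at every kick strength.

## Introduction

The quantum kicked rotator (QKR) [1] is expected to localize in momentum when its period $\tau$ is a typical irrational multiple of $2\pi$ [2]. Bourgain proved localization for weak kicks and most parameters [3]. Shi and Wen proved it at all couplings for the nearest-neighbour version of the associated lattice model [4]. At a resonance $\tau=2\pi p/q$, the spectrum consists of bands and the motion is in general ballistic [5].

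Ma [6] asked how long resonant spreading takes when $q$ is large. From a computation at $q=20$ he proposed the law $T_{1/q}\approx\exp(cq/k)$, where $k$ is the kick strength and $c$ varies weakly with $k$ and $q$. He attributed the transport to chains of degenerate free levels. He also argued that $p=1$ is the slowest numerator, and used this to propose an irrational period with delocalization.

Earlier work leaves three gaps. First, the exponential narrowness of the bands rests on numerical and field-theoretic arguments [7,8]. The closest theorem, by Guarneri [9], bounds the leading Taylor coefficients of the band velocities at $k=0$ by $e^{-cq}$, for prime $q$. It gives no bound at fixed $k$.

Second, lowest-order estimates, such as those of [5] and the two-level model set aside in [6], suggest a factorial scale instead. They do not control the degenerate intermediate states.

Third, Guarneri [9] proved that no band is flat at a primitive resonance, which here means that $pq$ is even. With the argument of Casati and Guarneri [10,11], this gives continuous spectrum for a dense $G_\delta$ of periods. It does not identify any irrational member of that set.

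In this paper we determine the order of $\log T_{p/q}$ for every fixed $p$ and $k$. In particular, Ma's factor $c$ grows like $\log q$. We then make Guarneri's theorem quantitative and obtain an arithmetic criterion for continuous spectrum.

## Methods

Set $\hbar=1$, $N=-i\partial_\theta$, $C=\cos\theta$ and $D=e^{-i\tau N^2/2}$. The Floquet operator is
$$F=e^{-ikC}D,\qquad F_{n'n}=(-i)^{n'-n}J_{n'-n}(k)D_n,\qquad D_n=e^{-i\tau n^2/2}.$$
The largest change of mean momentum that $t$ kicks can produce is
$$\Delta(t)=\|F^{-t}NF^t-N\|=\|[N,F^t]\|.$$
This function is subadditive. Hence the maximal velocity $v=\lim\Delta(t)/t$ exists and equals $\inf\Delta(t)/t$.

Let $\tau=2\pi p/q$ with $p,q$ coprime. We define the delocalization time by
$$T_{p/q}=\min\{t\ge1:\Delta(t)\ge4q\},$$
and write $|\sigma|$ for the arc length of the spectrum of $F$.

Since $D_{n+q}=(-1)^{pq}D_n$, the matrix $F$ has period $Q=q$ if $pq$ is even and $Q=2q$ if $pq$ is odd. On the vectors $(\psi(\varphi+2\pi j/Q))_{j\bmod Q}$, with $0\le\varphi\le2\pi/Q$, it acts as the unitary Bloch matrix [5]
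$$F(\varphi)=K(\varphi)\Gamma,\qquad K=\operatorname{diag}\big(e^{-ik\cos(\varphi+2\pi j/Q)}\big),\qquad \Gamma_{jl}=\frac1Q\sum_{n\bmod Q}D_ne^{2\pi in(j-l)/Q}.$$
Its eigenvalues $z_j(\varphi)$ and orthonormal eigenvectors can be chosen real analytic [12].

In this representation $N=-i\partial_\varphi$. Therefore $t|z_j'|\le\|\partial_\varphi F(\varphi)^t\|\le\Delta(t)$, and $|z_j'|\le v$. Since $\Delta(1)=k$, we get for $q>k$
$$|\sigma|\le2\pi v\le\frac{8\pi q}{T_{p/q}-1}.\tag{1}$$

## Results

**Theorem 1.** Fix $k>0$ and an integer $p\ge1$, and put $\delta=\min\{1/10,\,1/(k\sqrt p)\}$. Statements (a) and (b) hold for all sufficiently large $q$ prime to $p$.

(a) For every real $\tau$ with $|\tau-2\pi p/q|\le q^{-5}$ and every $t\in\mathbb Z$,
$$\|\mathbf 1(N\ge\pi/\tau)\,F^t\,\mathbf 1(N\le0)\|\le|t|\,q^{-\delta q/(130p)}.$$

(b) At $\tau=2\pi p/q$, with a constant $c=c(k,p)$,
$$q^{\delta q/(400p)}\ \le\ T_{p/q},\ \ \frac1v,\ \ \frac1{|\sigma|}\ \le\ q^{Q}e^{cq}.$$

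(c) For almost every $k$, both statements hold at $\tau=2\pi p/q$ with $\delta=1/10$.

By (a) and reflection symmetry, a rotator started in $|0\rangle$ is found at $|n|\ge\pi/\tau$ with probability at most $2t^2q^{-\delta q/(65p)}$. So no fixed $c$ makes $e^{cq}$ kicks sufficient as $q\to\infty$. By (c), for almost every $k$ the ratio $\log T_{1/q}/(q\log q)$ eventually lies between two positive absolute constants. The proposed factor $1/k$ is then absent at leading order.

**Theorem 2.** Fix $k>0$. The following hold for $q\ge q_0(k)$ and every $p$ prime to $q$ with $pq$ even.

(a) $T_{p/q}\le q^qe^{cq}$, with $c=c(k)$.

(b) Every band has width at least $\exp(-103\,q^2\log^2q)$. Moreover, for all $n,n'$ and all $t\ge\exp(104\,q^2\log^2q)$,
$$\frac1t\sum_{s=0}^{t-1}|\langle n'|F^s|n\rangle|^2\le2e^{-\sqrt q}.$$

Thus $\log T_{p/q}=O_k(\log T_{1/q})$ at primitive resonances. This confirms Ma's claim about the slowest numerator up to a constant in the exponent.

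**Theorem 3.** Suppose that
$$|\tau/2\pi-p/q|\le\exp(-400\,q^2\log^2q)$$
for infinitely many coprime pairs $(p,q)$ with $pq$ even. Then, for every $k>0$, the operator $F$ has no eigenvalues.

## A normal form in a momentum window

We use a quantum Birkhoff normal form, a standard device [13,14], together with Combes–Thomas weights [15]. The extra factor $\log q$ arises because the normal form can be controlled with weights whose slope is of order $\log(1/\tau)$.

Fix $k_1>0$ and $0<\delta\le1/10$, and let $\tau>0$ be small. Implied constants may depend on $k_1$ and $\delta$. Let $n_0$ be an integer nearest to $(\pi-3\delta/2)/\tau$, and put
$$\ell=\Big\lfloor\frac{\delta}{2\tau}\Big\rfloor-1,\qquad I=\{n:|n-n_0|\le\ell\},\qquad \eta=\frac1{10}\log\frac1\tau,\qquad f(\omega)=\frac1{16\sin^2(\omega/2)}.$$
Then $\tau I\subset[\pi-2\delta,\pi-\delta]$. A *weight* is a bounded real function $\rho(n)$ with $|\rho(n+1)-\rho(n)|\le\eta$.

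**Lemma 1.** There are unitary operators $G(s)$ and bounded self-adjoint operators $H(s)$ such that
$$G(s)^{-1}e^{-isC}D\,G(s)=M(s)D,\qquad M'=-iHM,\qquad M(0)=1.$$
For $0\le s\le k_1$ they satisfy:

1. $|H_{nn'}|\le\tau^{-1}e^{-\eta|n-n'|}$ for all $n,n'$.
2. $\sum_{n'\in I\setminus\{n\}}|H_{nn'}|e^{\eta|n-n'|}\le\tau^{6.1}$ for $n\in I$.
3. $H_{nn}=2s\tau f(\tau n)+O(\tau^{5/2})$ for $n\in I$.
4. $\|e^{\rho}G^{\pm1}e^{-\rho}\|\le\exp(\tau^{-1/2})$ for every weight $\rho$.

*Proof. Step 1: symbols.* Define $W_{r,l}|n\rangle=e^{il\tau(n+r/2)}|n+r\rangle$. Then
$$W_{r,l}W_{r',l'}=e^{i\tau(lr'-l'r)/2}\,W_{r+r',l+l'}.$$
We treat $A=\sum a_{r,l}W_{r,l}$ as an array of coefficients multiplied by this rule, with norm $|A|=\sum|a_{r,l}|$. Its symbols $a_r(\omega)=\sum_la_{r,l}e^{il\omega}$ give the matrix elements $A_{n+r,n}=a_r(\tau(n+r/2))$. The operator $A^D=DAD^{-1}$ has symbols $e^{-ir\omega}a_r(\omega)$.

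Let $\mathcal A_m(\lambda)$ consist of the arrays supported on $|r|\le m$, $r\equiv m\pmod2$ and $|l|\le m\lambda$. For $A\in\mathcal A_m(\lambda)$ and $B\in\mathcal A_{m'}(\lambda)$, we have $[A,B]\in\mathcal A_{m+m'}(\lambda)$ and
$$|[A,B]|\le2\tau\lambda mm'|A||B|,\qquad\|e^\rho Ae^{-\rho}\|\le e^{\eta m}|A|.\tag{2}$$

Call a series $Y(s)=\sum_{m\ge1}s^{m-1}Y_m$ *tame* if
$$Y_m\in\mathcal A_m(\lambda),\qquad|Y_m|\le\tau^{m-1}\lambda^m\qquad(m\ge1)$$
for some $\lambda\ge1$ bounded by a fixed power of $\log(1/\tau)$.

Suppose that $Y$ and the monomial $s^{j-1}X$ are tame, with $j\le7$. We claim that $e^{\pm is^jX}Ye^{\mp is^jX}$ is tame. By (2), with $\nu=m+jb$,
$$\frac{|\operatorname{ad}_X^bY_m|}{b!}\le(2j^2\tau\lambda|X|)^b\binom{m+b-1}{b}|Y_m|\le\tau^{\nu-1}(196\lambda^2)^\nu.$$
At most $\nu$ pairs $(m,b)$ contribute to the coefficient of $s^{\nu-1}$. So the claim holds with $392\lambda^2$ in place of $\lambda$.

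*Step 2: seven conjugations.* The interval $\Omega=[\pi-3\delta,\pi-\delta/2]$ contains no point of $(2\pi/r)\mathbb Z$ with $1\le r\le7$, because $3\delta<\pi/7$. Put $u_r=(1+e^{-ir\omega})/2$. We can choose an integer $L=O(\log(1/\tau))$ such that $|u_r|^L\le\tau^{10}$ on $\Omega$ for $1\le|r|\le7$. The trigonometric polynomials $g_r=\frac12\sum_{b=0}^{L-1}u_r^b$ satisfy
$$(1-e^{-ir\omega})g_r=1-u_r^L.$$
They have degree at most $7L$ and coefficient norm at most $L/2$.

Start from $M_0=e^{-isC}$, and set
$$M_j=e^{is^jX_j}M_{j-1}e^{-is^jX_j^D},\qquad H^{(j)}=iM_j'M_j^{-1}\qquad(1\le j\le7),$$
with $H^{(0)}=C$. If the monomials $s^{i-1}X_i$, $i\le j$, are tame, then $H^{(j)}$ is tame by the product rule and Step 1. Moreover,
$$H^{(j)}=H^{(j-1)}+js^{j-1}(X_j^D-X_j)+O(s^j).$$

Let $a_r$ be the symbols of the coefficient of $s^{j-1}$ in $H^{(j-1)}$. Give $X_j$ the symbols $a_rg_r/j$ for $r\ne0$, and $0$ for $r=0$. Then $X_j$ is self-adjoint, since $g_{-r}=\overline{g_r}$, and $s^{j-1}X_j$ is tame. This step preserves the lower coefficients and $a_0$. It replaces each other $a_r$ by $a_ru_r^L$.

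Take $G=e^{-isX_1}\cdots e^{-is^7X_7}$, $M=M_7$ and $H=H^{(7)}=\sum s^{m-1}H_m$. Tameness and $e^\eta=\tau^{-1/10}$ give convergence for $s\le k_1$, and also statements 1 and 4.

In statement 2, the terms with $m\le7$ contribute $O(\tau^9)$. The remaining terms contribute at most
$$\sum_{m\ge8}k_1^{m-1}\tau^{m-1}\lambda^me^{\eta m}=O(\tau^{6.2}\lambda^8).$$

*Step 3: the diagonal.* By parity, $H_m$ has zero diagonal for odd $m$. The terms with $m\ge4$ contribute $O(\tau^3\lambda^4)$.

The diagonal of $H_2$ equals that of the coefficient of $s$ in $H^{(1)}$. Since $H_1=C-X_1+X_1^D$, that coefficient is
$$i[X_1,C]+i[X_1-C,X_1^D]=i[X_1,C]+i[X_1-C,H_1].$$
The last commutator has diagonal $O(\tau^9)$ on $I$. On $\Omega$, the $r=1$ symbol of $X_1$ is $\frac12(1-e^{-i\omega})^{-1}+O(\tau^{10})$. Its imaginary part is $-\frac14\cot(\omega/2)+O(\tau^{10})$. Hence, with $\omega=\tau n$,
$$(i[X_1,C])_{nn}=\tfrac14\Big[\cot\tfrac{\omega-\tau/2}{2}-\cot\tfrac{\omega+\tau/2}{2}\Big]+O(\tau^{10})=2\tau f(\omega)+O(\tau^3).$$
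This proves statement 3. ∎

## Lifted degeneracy and the blocked delocalization path

For $n\in I$ and $k\le k_1$, define the shifted phases
$$E_n(k)=\frac{\tau n^2}2+\int_0^kH_{nn}(s)\,ds=\frac{\tau n^2}2+k^2\tau f(\tau n)+O(\tau^{5/2}).$$
The free phases may be highly degenerate. The second term separates them by more than the couplings that remain in the window. The condition we need is
$$|e^{-iE_n}-e^{-iE_{n'}}|\ge\tau^6\qquad\text{for distinct }n,n'\in I.\tag{3}$$

**Lemma 2.** Condition (3) holds for large $q$ when $\delta$ and $\tau$ are as in Theorem 1(a). For almost every $k$, it also holds for large $q$ when $\delta=1/10$ and $\tau=2\pi p/q$.

*Proof.* We have $f(\pi-y)=(1+\tan^2(y/2))/16$. So for distinct $n,n'\in I$,
$$\delta\tau/32\le|f(\tau n)-f(\tau n')|\le\delta^2/15.\tag{4}$$

In the first case, $\tau(n^2-n'^2)/2$ lies within $O(q^{-3})$ of the lattice $(\pi/q)\mathbb Z$. By (4) and $k^2\delta^2\le1/p$, the number $k^2\tau|f(\tau n)-f(\tau n')|$ lies between $k^2\delta\tau^2/32$ and $\pi/(2q)$. Thus $E_n-E_{n'}$ has distance at least $k^2\delta\tau^2/32-O(\tau^{5/2})$ from this lattice. The lattice contains $2\pi\mathbb Z$, so (3) follows.

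In the second case, let $k\in[1/k_1,k_1]$. By Lemma 1(3) and (4), the derivative $\partial_k(E_n-E_{n'})$ has constant sign, and its modulus lies between $c\tau^2$ and $O(\tau)$. So (3) fails for a given pair on a set of $k$ of measure $O(\tau^4)$. There are $O(\tau^{-2})$ pairs, giving total measure $O(q^{-2})$. Apply the Borel–Cantelli lemma and let $k_1\to\infty$ through the integers. ∎

Put $P_-=\mathbf 1(N<n_0-\ell)$ and $P_+=\mathbf 1(N>n_0+\ell)$.

**Lemma 3.** If $\tau$ is small and (3) holds, then for all $t\in\mathbb Z$,
$$\|P_+F^tP_-\|\le|t|\exp(-\eta\ell+2\tau^{-1/2}).$$

*Proof.* We construct an almost conserved projection that separates the two sides of $I$.

*Step 1: eigenvectors in the window.* Split $\mathbb Z$ into $I$ and the two remaining half-lines. Write $H=H^0+H^1$, where $H^0$ is the block-diagonal part. Let $M^0(s)$ be the unitary evolution generated by $H^0$.

By Lemma 1(2), the Schur test and the Dyson series, the $I$ block of $M^0(s)D$ equals $\operatorname{diag}(e^{-iE_n(s)})+B(s)$, where
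$$\|e^\rho B(s)e^{-\rho}\|=O(\tau^{6.1})\le\tau^6/4\tag{5}$$
for every weight $\rho$.

This block is unitary. So at $s=k$ it has an eigenvalue within $\tau^6/4$ of each $e^{-iE_n}$. By (3) these eigenvalues are distinct, and their unit eigenvectors $\psi_n$ form an orthonormal basis of $\ell^2(I)$.

Multiply the eigenvalue equation of $\psi_n$ by $e^\rho$, with $\rho(n')=\eta|n'-n|$ on $I$. By (3) and (5), the part of $e^\rho\psi_n$ off the site $n$ has norm at most $\frac13\|e^\rho\psi_n\|$. Hence $\|e^\rho\psi_n\|\le3/2$. By (5) again, the vectors $\psi_n(s)=M^0(s)D\psi_n$ satisfy
$$|\langle n'|\psi_n(s)\rangle|\le2e^{-\eta|n-n'|}.$$

*Step 2: the projection.* Define
$$\Pi(s)=P_++\sum_{n\in I,\ n\ge n_0}|\psi_n(s)\rangle\langle\psi_n(s)|,\qquad\Pi=\Pi(k),\qquad P=\mathbf 1(N\ge n_0).$$
Since $\psi_n(k)$ is a multiple of $\psi_n$, we have $\Pi(0)=D\Pi D^{-1}$. The operator $\Pi(s)-P$ vanishes outside $I$. Summing the squares of the eigenvector bounds gives
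$$\|(\Pi(s)-P)|n\rangle\|\le3e^{-\eta|n-n_0|}\qquad(n\in I).\tag{6}$$

For $n\in I$, Lemma 1(1) gives $\|H^1|n\rangle\|\le\tau^{-1}e^{-\eta(\ell-|n-n_0|)}$. Multiplying by (6) and summing over $I$, we obtain
$$\|(\Pi(s)-P)H^1\|=O(\tau^{-2}e^{-\eta\ell}).$$
The nonzero entries of $[H^1,P]$ join sites on opposite sides of $n_0$ at distances $d>\ell$. There are at most $2d$ such entries at distance $d$. So $[H^1,P]$ obeys the same bound, and hence so does $[H^1,\Pi(s)]$.

Now integrate the identity
$$\frac d{ds}\big(M^{-1}\Pi(s)M\big)=iM^{-1}[H^1,\Pi(s)]M$$
from $0$ to $k$. With $G=G(k)$ and $\tilde F=G^{-1}FG=M(k)D$, this yields
$$\|[\tilde F,\Pi]\|=O(\tau^{-2}e^{-\eta\ell}).\tag{7}$$

*Step 3: return to $F$.* Take $\rho(n)=\eta\min\{(n_0-n)_+,\ell\}$. By (6), $\|\Pi e^\rho\|=O(\tau^{-1})$. Lemma 1(4) then gives
$$\|\Pi G^{-1}P_-\|\le\|\Pi e^\rho\|\,\|e^{-\rho}G^{-1}e^\rho\|\,\|e^{-\rho}P_-\|=O\big(\tau^{-1}e^{\tau^{-1/2}-\eta\ell}\big).$$
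The reflected weight gives the same bound for $(1-\Pi)G^{-1}P_+$. Finally,
$$P_+F^tP_-=P_+G\big\{(1-\Pi)\tilde F^t+[\Pi,\tilde F^t]+\tilde F^t\Pi\big\}G^{-1}P_-.$$
These two bounds control the outer terms. The middle term is at most $|t|$ times the bound (7). The case $t=0$ is trivial. ∎

## The delocalization time

*Proof of Theorems 1 and 2(a).* We have
$$\eta\ell=(1+o(1))\,\frac{\delta\,q\log q}{40\pi p},\qquad40\pi<130.$$
Lemmas 2 and 3 therefore give Theorem 1(a), for both choices of $\delta$.

*Lower bounds in Theorem 1(b).* Put $\varepsilon=q^{-\delta q/(130p)}$ and $t_0=\lfloor q^{\delta q/(395p)}\rfloor$, so that $t_0^3\varepsilon\to0$. Let $R_j$ project onto the cell $jq\le n<(j+1)q$. For $|d|\ge2$ and $t\ge0$,
$$\|R_{j+d}F^tR_j\|\le\min\{t\varepsilon,\ e^{2kt-|d|+1}\}.$$
The first bound follows from part (a) and its adjoint, because translation by $q$ changes $F$ at most by a sign. The second follows from $\|e^{\pm N}Fe^{\mp N}\|=e^{k\sinh1}$.

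Write $N=q\sum_jjR_j+Y$, with $0\le Y<q$. Then
$$\Delta(t)\le q+q\sum_d|d|\sup_j\|R_{j+d}F^tR_j\|.$$
Let $t\le t_0$. In the sum, the terms with $|d|=1$ contribute at most $2$. Those with $2\le|d|\le(2k+1)t_0$ contribute $O(t_0^3\varepsilon)$. The rest contribute $O(t_0e^{-t_0})$.

Hence $\Delta(t)<4q$, that is, $T_{p/q}>t_0$. By (1), all three lower bounds follow.

*Upper bounds.* By (1), it suffices to prove $|\sigma|\ge q^{-Q}e^{-cq}$. The coefficient of $e^{iQ\varphi}$ in $\operatorname{Tr}F(\varphi)^\nu$ is
$$a_\nu=\sum_{n\bmod Q}\langle n+Q|F^\nu|n\rangle.$$
Each $z_j(\varphi)$ moves in an arc of length at most $|\sigma|$. Therefore
$$|a_\nu|\le\sup_\varphi|\operatorname{Tr}F(\varphi)^\nu-\operatorname{Tr}F(0)^\nu|\le\nu Q|\sigma|.$$
We use the standard bounds
$$|J_r(k)|\le\frac{(k/2)^{|r|}}{|r|!},\qquad J_r(k)=\frac{(k/2)^r}{r!}\Big(1+O_k\Big(\frac1{r+1}\Big)\Big)\quad(r\ge0).$$

If $pq$ is even, the Gauss sum $\mathcal G=\sum_{n\bmod q}D_n$ has modulus $\sqrt q$. So $|a_1|=\sqrt q\,|J_q(k)|$. This gives the required bound uniformly in $p$, and proves Theorem 2(a).

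If $pq$ is odd, we use
$$a_2=-\sum_rJ_r(k)J_{2q-r}(k)\,b_r,\qquad b_r=\sum_{n\bmod2q}D_nD_{n+r}.$$
Completing the square gives $b_{q+s}=-e^{-i\pi ps^2/(2q)}\beta_{s\bmod2}$. Here $\beta_0$ and $\beta_1$ are the sums of $e^{-2\pi ipm^2/(4q)}$ over the even and the odd residues $m$ modulo $4q$. The classical evaluation of Gauss sums gives
$$|\beta_0|=|\beta_1|=2\sqrt q,\qquad|\beta_0+\beta_1|=\sqrt{8q}.$$
By the Bessel bounds,
$$-a_2=\frac{k^{2q}}{(2q)!}\Big[4^{-q}\sum_{r=0}^{2q}\binom{2q}{r}b_r+o(\sqrt q)\Big].$$
Apply the de Moivre–Laplace theorem to each parity of $r$. The bracket equals
$$-\tfrac12(\beta_0+\beta_1)(1+i\pi p/2)^{-1/2}+o(\sqrt q),$$
whose modulus is of order $\sqrt q$. Thus $|\sigma|\ge q^{-2q}e^{-cq}$. ∎

## Delocalization of every momentum eigenstate

Guarneri [9] excluded flat bands by sending $\varphi$ to imaginary infinity along $\operatorname{Re}\varphi=\pi/(2q)$. We follow the same line, and show that a height of about $\log q$ is enough.

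*Proof of Theorem 2(b).* For $|z|=1$, expand in principal minors:
$$\Phi_z(\varphi)=\det(z-F(\varphi))=\sum_A(-1)^{|A|}z^{q-|A|}\det\Gamma_A\prod_{j\in A}K_{jj}(\varphi).\tag{8}$$
This function is entire and has period $2\pi/q$.

Label the indices by the $q$ consecutive integers $j$ for which $\theta_j=\pi(4j+1)/(2q)$ lies in $(-\pi/2,3\pi/2]$. Then $\sin\theta_j>0$ exactly on $S=\{0,\dots,m-1\}$, where $m=\lceil q/2\rceil$. Put
$$d_j=\min\{|4j+1|,\ |4j+1-2q|\}\ge1.$$
We have $|\sin\theta_j|\ge d_j/q$, and $j$ lies within $d_j$ of an endpoint of $S$. Each value of $d_j$ occurs at most four times, so any $x$ distinct indices satisfy $\sum d_j\ge x^2/8$.

*Step 1: the minors.* Let $x$ be the size of the symmetric difference $A\triangle S$, and let $w=\sum_{j\in A\triangle S}d_j$. We claim that
$$|\det\Gamma_A|\le q^{30w}|\det\Gamma_S|.\tag{9}$$

Choose $\bar p$ with $p\bar p\equiv1\pmod q$. Completing the square gives $\Gamma_{jl}=(\mathcal G/q)e^{i\pi p\bar p^2(j-l)^2/q}$. Up to row and column phases, this is $q^{-1/2}\zeta^{jl}$, where $\zeta=e^{-2\pi i\bar p/q}$ is a primitive $q$-th root of unity.

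A determinant $\det(\xi_i^{\,l})_{i,\,l\in A}$ is, up to sign, the product of a Laurent monomial, the Vandermonde determinant of the $\xi_i$, and a Schur polynomial. The Schur polynomial has nonnegative coefficients with sum $\prod_{j<l\in A}(l-j)\big/\prod_{i<|A|}i!$ [16]. Therefore
$$|\det\Gamma_A|\le Z(A):=q^{-|A|/2}\,\frac{\prod_{j<l\in A}|\zeta^j-\zeta^l|\,(l-j)}{\prod_{i<|A|}i!},$$
with equality for $A=S$.

Pass from $S$ to $A$ by changing one index at a time. Adding $j$ to a set $A'$ multiplies $Z$ by
$$\frac{q^{-1/2}}{|A'|!}\prod_{l\in A'}|1-\zeta^{l-j}|\,|l-j|,\tag{10}$$
and removing $j$ from $A'\cup\{j\}$ divides $Z$ by the same number.

If the differences $l-j$ formed the set $\pm\{1,\dots,m-1\}$, then (10) would equal $1$ or $2^{-1/2}$, because $\prod_{r=1}^{q-1}|1-\zeta^r|=q$. The actual set of differences deviates from one of these two sets in at most $2d_j+x$ elements. Each such element contributes a factor in $[q^{-2},q^2]$. Also, $|A'|$ differs from $m-1$ by at most $x+1$.

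So both (10) and its inverse are at most $q^{4d_j+3x+2}$. The exponents sum to $4w+3x^2+2x\le30w$, which proves (9).

*Step 2: one dominant term.* Define $y$ by $k\sinh y=32q\log q$. Then $y=(1+o(1))\log q$. At $\varphi_*=\pi/(2q)-iy$ we have $|K_{jj}|=e^{k\sinh y\,\sin\theta_j}$.

By (9), the term $A$ of (8) is at most $q^{-2w}\le q^{-2x}$ times the term $S$ in modulus. These ratios sum over $A\ne S$ to at most $(1+q^{-2})^q-1\le1/2$.

The Vandermonde formula gives $|\det\Gamma_S|\ge q^{-m^2/2}$, while $\prod_{j\in S}|K_{jj}|\ge q^{4m^2}$. Hence
$$|\Phi_z(\varphi_*)|\ge1.\tag{11}$$

*Step 3: return to real $\varphi$.* For $|\operatorname{Im}\varphi|\le y+1$,
$$|\Phi_z(\varphi)|\le\big(1+e^{k\sinh(y+1)}\big)^q\le e^{100q^2\log q}.$$
So the expansion $\Phi_z=\sum_hc_he^{ihq\varphi}$ satisfies $|c_h|\le e^{100q^2\log q-|h|q(y+1)}$.

Put $h_0=\lceil101q\log q\rceil$. The terms with $|h|>h_0$ sum to at most $e^{-q^2\log q}$ at $\varphi_*$, and to at most $e^{-h_0qy-q^2\log q}$ on the real axis. By (11), some coefficient with $|h|\le h_0$ has modulus at least
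$$b=e^{-h_0qy}/(4h_0+2).$$

Up to a power of $u=e^{iq\varphi}$, the truncated sum is a polynomial $a\prod_i(u-u_i)$ of degree at most $2h_0$. Expanding the product shows that $|a|\prod_i\max(1,|u_i|)\ge4^{-h_0}b$. For $|u|=1$ and $u_i\ne0$,
$$|u-u_i|\ge\tfrac12\max(1,|u_i|)\,\big|u-u_i/|u_i|\big|.$$

Let $\gamma=e^{-\sqrt q}$, and remove an arc of half-width $\pi\gamma/(2h_0)$ around each $u_i/|u_i|$. This removes a fraction at most $\gamma$ of the circle. On the remainder, the polynomial has modulus at least
$$b\,\big(\gamma/(4h_0)\big)^{2h_0}=\exp\big(-h_0qy-O(q^{3/2}\log q)\big).$$
This dominates the tail, so $|\Phi_z|\ge\exp(-102q^2\log^2q)$ there.

Each factor $|z-z_j(\varphi)|$ of $|\Phi_z|$ is at most $2$. Thus, for every $z$ on the unit circle,
$$\min_j|z-z_j(\varphi)|\ge\mu:=\exp(-103q^2\log^2q)\tag{12}$$
outside a fraction $\gamma$ of the Bloch angles. In particular, no band is narrower than $\mu$.

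*Step 4: time averages.* The Bloch components of $|n\rangle$ have norm independent of $\varphi$. By (12), its spectral measure gives mass at most $\gamma$ to each arc $\{z':|z'-z|<\mu\}$.

Let $\chi$ be the variation of the complex spectral measure of the pair $|n\rangle,|n'\rangle$. By the Cauchy–Schwarz inequality, $\chi$ obeys the same bound on arcs and has total mass at most $1$. Hence
$$\frac1t\sum_{s<t}|\langle n'|F^s|n\rangle|^2\le\iint\min\Big\{1,\frac2{t|z-z'|}\Big\}\,d\chi(z)\,d\chi(z')\le\gamma+\frac2{t\mu}.$$
For the stated $t$ this is at most $2\gamma$. ∎

## An explicit incommensurate period

*Proof of Theorem 3.* We use the comparison of nearby periods due to Casati and Guarneri [10]. Let $F_0$ be the Floquet operator at an approximant $\tau_0=2\pi p/q$, and fix $n$. Differentiating the kick gives
$$\|NF_0\psi\|\le\|N\psi\|+k\|\psi\|,$$
$$\|N^2F_0\psi\|\le\|N^2\psi\|+2k\|N\psi\|+(k^2+k)\|\psi\|.$$
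So $\|N^2F_0^j|n\rangle\|=O_{k,n}(1+j^2)$. By telescoping,
$$\|(F^s-F_0^s)|n\rangle\|\le\frac{|\tau-\tau_0|}2\sum_{j<s}\|N^2F_0^j|n\rangle\|=O_{k,n}(s^3|\tau-\tau_0|).$$

Take $t=\lceil\exp(104q^2\log^2q)\rceil$. Since $3\cdot104<400$, we have $t^3|\tau-\tau_0|\to0$ along the approximants. Theorem 2(b) then gives
$$\frac1t\sum_{s<t}|\langle n|F^s|n\rangle|^2\to0$$
along a sequence $t\to\infty$.

By Wiener's theorem, this average converges to the sum of the squared atoms of the spectral measure of $|n\rangle$. That measure therefore has no atoms. The states $|n\rangle$ form a basis, so $F$ has no eigenvalues. ∎

For an example, let $q_1=2$ and $q_{j+1}=2^{q_j^3}$, and put
$$\frac\tau{2\pi}=\sum_{j\ge1}\frac1{q_j}=\frac12+\frac1{256}+2^{-2^{24}}+\cdots.\tag{13}$$
This number is irrational, since its binary expansion is not eventually periodic. The $j$-th partial sum has an odd numerator and the even denominator $q_j$. The remainder is at most $2^{1-q_j^3}$, so Theorem 3 applies. By the RAGE theorem, the time-averaged kinetic energy tends to infinity for every initial state and every $k>0$.

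The tower form of (13) follows Ma's construction [6]. That construction is expressed through unknown delocalization times at a given $k$. The number (13) contains no unknown constant and works for all $k>0$.

## Problems

First, does $\log T_{1/q}/(q\log q)$ converge along even $q$ for typical $k$? Our upper and lower constants are far apart. The results are asymptotic and make no prediction at $q=20$.

Second, $T_{p/q}$ refers to the fastest initial state. For the particular state $|0\rangle$, with $p$ fixed and $pq$ even, we only place the escape time between $\exp(cq\log q)$ and $\exp(104q^2\log^2q)$.

Third, the lower bound on $T_{p/q}$ does not cover numerators that grow with $q$.

Fourth, the condition in Theorem 3 is probably not optimal. It does not decide the case of the Liouville constant raised in [6].

## Conclusion

First, for every fixed numerator and kick strength, the logarithm of the resonant delocalization time has exact order $q\log q$. Second, the kick lifts the degeneracy of the free levels in a window of length proportional to $q$, and this suppresses transport along chains of degenerate states. Third, a uniform bound on the spreading time at primitive resonances gives explicit irrational periods with purely continuous spectrum.
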